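\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Om}{\langle\Omega\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Optimal angular regularity for the wave equation]
{Optimal Angular Regularity in Strichartz Estimates for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $(q,r,s)$, in all dimensions $n\geq2$, for which free waves obey a scale invariant $L^q(L^r)$ estimate with $s$ angular derivatives on the data. In particular, the $\epsilon$ in Sterbenz's theorem can be removed throughout his range. We do the same for the polar norms $L^q_tL^r_\rho L^p_\omega$ with $p<\infty$, where the optimal $s$ is often negative. On the critical line, where the strong estimate is false, we prove a weak type estimate with optimal $s$.
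\end{abstract}

\maketitle

\section{Introduction: Estimates with angular regularity, angular smoothing, and three Knapp counterexamples}

The purpose of this paper is to determine exactly how much angular regularity is needed in a Strichartz estimate for the wave equation. Sterbenz \cite{St} showed that angular derivatives on the data greatly enlarge the range of these estimates, and he found the right number of derivatives up to an $\epsilon$. We remove this loss. We then solve the more general problem in which the radial and angular variables carry different Lebesgue exponents.

Our main tool is a dispersive estimate for a single spherical harmonic which gains a full power of its degree, uniformly in the radial variables. It comes from applying the Schwarz--Pick lemma to a classical formula for Bessel functions, and it gives sharp bounds on every dyadic annulus.

Let $n\geq2$, $d=n-1$ and $D=\sqrt{-\Delta}$. Put $\Omega_{ij}=x_i\partial_j-x_j\partial_i$ and $\Om=(1-\sum_{i<j}\Omega_{ij}^2)^{1/2}$. We write $x=\rho\omega$ with $\omega\in\Sp^d$, and use the measure $\rho^d\,d\rho$ in the radial variable. For $1\leq q,r,p\leq\infty$ and $s\in\R$ we study the estimate
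\begin{equation}\label{main}
 \|e^{itD}f\|_{L^q_tL^r_\rho L^p_\omega}\lesssim\|\Om^sf\|_{\dot H^\gamma},
 \qquad \gamma=\frac n2-\frac nr-\frac1q .
\end{equation}
The value of $\gamma$ is forced by scaling, and for $p=r$ the left side is the usual $L^q(L^r)$ norm. Every free wave is a sum of half waves $e^{\pm itD}f_\pm$, so \eqref{main} is equivalent to the corresponding estimate for $\Box u=0$. Throughout the paper,
\begin{equation}\label{abs}
 a=\frac12-\frac1r,\qquad b=\max\Big\{\frac12-\frac1p,\,0\Big\},\qquad \sigma=a+(d-1)b .
\end{equation}
We call $(q,r)$ \emph{radially admissible} if either $(q,r)=(\infty,2)$, or
\[
 q\geq2,\qquad 1/q<da,\qquad (q,r)\neq(\infty,\infty).
\]
We first recall what is true without angular derivatives.

\begin{thm}[Classical and radial Strichartz estimates, see \cite{KT}, \cite{St}, and {\cite[Theorems 3, 4]{FW1}}]\label{classical}
Estimate \eqref{main} holds with $p=r$ and $s=0$ in the following cases:
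\begin{enumerate}
\item $q\geq2$, $r<\infty$ and $2/q\leq da$;
\item $r=\infty$ and $\max\{2,4/d\}<q<\infty$;
\item $f$ is radial and $(q,r)$ is radially admissible.
\end{enumerate}
\end{thm}

Radial admissibility is necessary for \eqref{main}, whatever $p$ and $s$ are, since neither matters for radial data. Indeed, a nonzero radial wave with $\widehat f\in C_c^\infty(\R^n\setminus0)$ has $L^r$ norm $\sim|t|^{-da}$ for large $t$. Adding many widely separated time translates of it shows that $q\geq2$. Finally, $\dot H^{n/2}$ contains unbounded radial functions.

Now let $p=r$ and $da/2<1/q<da$, with $q\geq2$. Sterbenz \cite[Theorem 1.5]{St} proved \eqref{main} for $n\geq4$ and $s>2/q-da$, showed that $s\geq2/q-da$ is necessary, and asked about equality. His theorem was extended to $n=2,3$ in \cite{MNNO,FW2}; see also \cite{JWY,CL}. Cho, Guo and Lee \cite[Corollary 1.5]{CGL} reached $s=2/q-da$ when $q\geq r$ (see the discussion in \cite[\S3]{Sch}). To our knowledge the case $q<r$, which contains all the $L^2_t$ estimates, has remained open.

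For $p<r$ one can gain angular derivatives. When $p=2$, the estimate with $s=0$ is in \cite{SSW,JWY}, and for $q\geq r$ the weighted estimates of \cite{FW2,JWY} give $s=1/q-da$. The case $(q,r,p)=(2,\infty,2)$ has received particular attention. For $n=3$, Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} proved it with $s=-3/4$ and disproved it for $s<-5/6$. For $n\geq4$, Cacciafesta and D'Ancona \cite{CD} obtained $s=-(n-2)/2$ (see also \cite{GLNY}). They noted that the sharpness of $-3/4$ was unknown, and suggested that every $s>-(n-1)/2$ should be allowed \cite[Remark 2.1]{CD}.

To see what is possible, we test \eqref{main} on Knapp examples which miss the origin by a distance $N$. Let $p,r\geq2$ and $1\leq L\leq N$. Fix a nonzero smooth $\phi_0\geq0$ supported in the ball of radius $1/10$, an integer $k\geq|s|$, and a large constant $K$. With $\xi=(\xi_1,\xi')$ and $y=KNe_2$, set
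\[
 \phi(\xi)=\phi_0(\xi_1-1,L\xi'),\qquad \widehat g=e^{-iy\cdot\xi}\phi,\qquad f=(KN)^{-k}\Omega_{12}^kg .
\]
The $\Omega_{ij}$ commute with the Fourier transform, and each costs a factor $O(N)$ on $\widehat g$. Since $s+k\geq0$, interpolation gives
\[
 \|\Om^sf\|_{\dot H^\gamma}\lesssim N^{-k}\|\Om^{s+k}g\|_{L^2}\lesssim N^sL^{-d/2}.
\]
Also $\widehat f=(-i)^ke^{-iy\cdot\xi}\big(\xi_1^k\phi+O(K^{-1})1_{\operatorname{supp}\phi}\big)$. Hence, for $K$ large and $c$ small, $|e^{itD}f|\gtrsim L^{-d}$ on the plates
\[
 \Pi_t=\{|x_1+t|\leq c,\ |x'-y'|\leq cL\},\qquad cL^2/2\leq t\leq cL^2 .
\]
On $\Pi_t$ we have $\rho\sim R:=N+L^2$, and $\rho$ stays in an interval of length $O(W)$, where $W=NL/R$. Let $m(\rho)$ be the measure of $\{\omega:\rho\omega\in\Pi_t\}$, so that $\int m\,d\rho\sim(L/R)^d$. If $p\leq r$, H\"older's inequality gives
\[
 \|1_{\Pi_t}\|_{L^r_\rho L^p_\omega}\gtrsim L^{d/p}(R^dW)^{b-a}.
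\]
If $p>r$, the same bound holds for $L=1$ and $L=N$, because then $W\sim1$ and $m\lesssim(L/R)^d$. Thus \eqref{main} implies
\begin{equation}\label{knapp}
 L^{2/q-db}(R^dW)^{b-a}\lesssim N^s .
\end{equation}
Taking $L=1$, $L=N$ and $L=N^{1/2}$ in turn, we find that $s\geq s_0$, where
\begin{equation}\label{s0}
 s_0=s_0(q,r,p):=d(b-a)+\max\Big\{0,\ \frac2q-da,\ \frac1q-\frac\sigma2\Big\}.
\end{equation}
For $p\geq r$ the third entry is at most the average of the first two, so it is not needed. The second example is the one in \cite{St}. The third is a tube of length $N$ which grazes the sphere of radius $\sim N$. Our main results say that these three examples determine the threshold.

\begin{thm}[Strichartz estimates with optimal angular regularity]\label{thmA}
Let $n\geq2$, $1\leq q,r\leq\infty$ and $s\in\R$. The estimate
\[
 \|e^{itD}f\|_{L^q(L^r)}\lesssim\|\Om^sf\|_{\dot H^\gamma}
\]
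holds if and only if $(q,r)$ is radially admissible and
\[
 s\geq\max\Big\{0,\ \frac2q+\frac{n-1}r-\frac{n-1}2\Big\},
\]
with strict inequality when $r=\infty$ and $q\leq\max\{2,\frac4{n-1}\}$.
\end{thm}

\begin{thm}[Estimates in polar mixed norms]\label{thmB}
Let $n\geq2$, $1\leq q,r\leq\infty$ and $s\in\R$. If $1\leq p<\infty$, then \eqref{main} holds if and only if $(q,r)$ is radially admissible and $s\geq s_0$. If $p=\infty$, these conditions are necessary, and they are sufficient when $s>s_0$.
\end{thm}

On the line $1/q=da$ the strong estimate fails even for radial data (see also \cite{HK}). Cho and Lee \cite{CL} suggested that weak type bounds might hold there for $q>2$. We prove them, including the case $q=2$.

\begin{thm}[The critical line]\label{thmC}
Let $n\geq2$, $2\leq q,r,p<\infty$ and $1/q=da$. Then
\[
 \|e^{itD}f\|_{L^{q,\infty}_tL^r_\rho L^p_\omega}\lesssim\|\Om^sf\|_{\dot H^\gamma}
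\]
holds if and only if $s\geq db$. In particular, for $n\geq3$, exactly half an angular derivative is needed for the $L^{2,\infty}_tL_x^{2(n-1)/(n-2)}$ estimate.
\end{thm}

\begin{rem}
For $n\geq3$ we have $s_0(2,\infty,2)=-(2n-3)/4$. So the exponent $-3/4$ of \cite{MNNO} is sharp. For $n\geq4$ the estimate of \cite{CD} improves by exactly a quarter of a derivative, and the range suggested there is false.
\end{rem}

\begin{rem}
The only case of \eqref{main} which we leave undecided is the single value $s=s_0$ when $p=\infty$ and $r<\infty$.
\end{rem}

The paper is organized as follows. Section 2 fixes notation. Section 3 reduces Theorems \ref{thmA} and \ref{thmB} to an estimate at one angular frequency. Section 4 contains the bounds for Bessel functions. In Section 5 we prove sharp estimates on annuli and sum them. Section 6 proves Theorem \ref{thmC}, and also removes the losses from the two scale estimate of \cite{St}.

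\section{Basic notation}

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $n$ and the fixed exponents and cutoffs. The letter $M$ denotes an arbitrarily large exponent, and $\langle t\rangle=1+|t|$. We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. By density we assume $\widehat f\in C_c^\infty(\R^n\setminus0)$, and we write $u=e^{itD}f$.

The parameters $\lambda$ and $R$ range over $2^{\mathbb Z}$, and $N$ over $\{1,2,4,\dots\}$. Fix a nonnegative $\psi\in C_c^\infty(\frac12,2)$ with $\sum_\lambda\psi(\tau/\lambda)=1$ for $\tau>0$, and a real $\beta\in C_c^\infty(\frac18,8)$ equal to $1$ on $[\frac14,4]$. Set
\[
 P_\lambda=\psi(D/\lambda),\qquad S_N=\psi(\Om/N),\qquad\widetilde S_N=\beta(\Om/N).
\]
These operators commute with each other and with $e^{itD}$. The convolution kernel $K_t$ of $e^{itD}\beta(D)^2$ satisfies the standard stationary phase bound
\begin{equation}\label{Kt}
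 |K_t(x)|\lesssim\langle t\rangle^{-d/2}\big\langle|t|-|x|\big\rangle^{-M}.
\end{equation}

We put $Y=L^r_\rho L^p_\omega$ and $X=L^q_tY$, and denote by $Y'$ and $X'$ the spaces with the conjugate exponents. Complex interpolation of mixed norms \cite{BP} is used freely. Let $\chi_R$ be the indicator function of $\{R\leq|x|<2R\}$. For $q,r\geq2$, Minkowski's inequality gives
\begin{equation}\label{disjoint}
 \|u\|_X^2\leq\sum_R\|\chi_Ru\|_X^2,\qquad\sum_R\|\chi_RG\|_{X'}^2\leq\|G\|_{X'}^2 .
\end{equation}

\section{Some results from analysis on the sphere}

Let $\cY_l$ be the space of spherical harmonics of degree $l$, with orthonormal basis $\{Y_{l,k}\}_k$, and put $\nu=l+\frac{n-2}2$. On $\cY_l$ the operator $\Om$ is multiplication by a number comparable to $1+\nu$. The sum $\sum_k|Y_{l,k}|^2$ is constant on $\Sp^d$.

We need three standard facts on $\Sp^d$ (see \cite{So,Str}). The first is Bernstein's inequality: for $\phi\in C_c^\infty(0,\infty)$,
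\begin{equation}\label{bern}
 \|\phi(\Om/N)\|_{L^{p_1}\to L^{p_2}}\lesssim N^{d(1/p_1-1/p_2)},\qquad1\leq p_1\leq p_2\leq\infty .
\end{equation}
The second is the Littlewood--Paley inequality
\begin{equation}\label{LP}
 \|F\|_{L^p}^2\lesssim\sum_N\|S_NF\|_{L^p}^2,\qquad2\leq p<\infty .
\end{equation}
The third is the Sobolev embedding $\|F\|_{L^{p_2}}\lesssim\|\Om^{d(1/p_1-1/p_2)}F\|_{L^{p_1}}$ for $1<p_1\leq p_2<\infty$. It holds for $p_2=\infty$ if the exponent of $\Om$ is increased by any $\epsilon>0$.

\subsection{The Hankel transform}
If $\widehat f(\tau\omega)=\sum h_{l,k}(\tau)Y_{l,k}(\omega)$, then (see \cite[Chapter IV]{SW})
\begin{equation}\label{hankel}
 u(t,\rho\omega)=(2\pi)^{-\frac n2}\rho^{-\frac{d-1}2}\sum_{l,k}i^l\,Y_{l,k}(\omega)\int_0^\infty e^{it\tau}J_\nu(\rho\tau)h_{l,k}(\tau)\tau^{\frac{d+1}2}\,d\tau .
\end{equation}
Accordingly, a multiplier $m(D)$ acts on the radial coefficient of $Y_{l,k}$ through the kernel
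\begin{equation}\label{modekernel}
 (\rho\rho')^{-\frac{d-1}2}\int_0^\infty m(\tau)J_\nu(\rho\tau)J_\nu(\rho'\tau)\,\tau\,d\tau ,
\end{equation}
taken with respect to the measure $(\rho')^d\,d\rho'$.

\subsection{Reduction of Theorems \ref{thmA} and \ref{thmB} to one angular frequency}

\begin{prop}[Angular frequency localized estimate]\label{reduced}
Let $(q,r)$ be radially admissible with $r>2$, and let $2\leq p\leq r$ and $p<\infty$. If $r=\infty$, assume that $f$ has no component in $\cY_0$. Then
\[
 \|S_Nu\|_X\lesssim N^{s_0}\|S_Nf\|_{\dot H^\gamma}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmB}, assuming Proposition \ref{reduced}]
For $2\leq p\leq r$ and $p<\infty$, we obtain \eqref{main} with $s=s_0$ from Proposition \ref{reduced}, \eqref{LP} and Minkowski's inequality. The radial component is covered by Theorem \ref{classical}(3), and the case $r=2$ is conservation of the $L^2$ norm. The case $p<2$ follows from $p=2$ by H\"older's inequality. The case $r<p<\infty$ follows from $p=r$ by Sobolev embedding, since $s_0(q,r,p)=s_0(q,r,r)+d(1/r-1/p)$. The case $p=\infty$, $s>s_0$ follows by Sobolev embedding from a large finite $p$, since $s_0$ is continuous in $1/p$.

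Necessity for $p\geq2$ was proved in the introduction. Suppose that \eqref{main} holds for some $p<2$. Khinchin's inequality and the constancy of $\sum_k|Y_{l,k}|^2$ give a nonzero $Z_l\in\cY_l$ with $\|Z_l\|_{L^1}\gtrsim\|Z_l\|_{L^2}$, uniformly in $l$. Testing \eqref{main} on data $h(\rho)Z_l(\omega)$ gives the estimate with $p=2$ for such data. By \eqref{hankel} it then holds with $Z_l$ replaced by any $Y_{l,k}$. Summing squares with Minkowski's inequality gives \eqref{main} for $p=2$, and so $s\geq s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $s_0(q,r,r)=\max\{0,2/q-da\}$. By Theorem \ref{thmB} and Theorem \ref{classical}(2), it only remains to disprove the estimate for $s=s_0$, $r=\infty$ and $q\leq\max\{2,4/d\}$. When $s_0=0$ this is known \cite{KM,FW1,GLNY}. Here is a short argument for all cases.

Take $\widehat f=\sum_{j=1}^J\widehat f_j$, where the $\widehat f_j\geq0$ have integral $1$ and are supported in disjoint annuli $|\xi|\sim4^j$. If $2/q\geq d/2$, let $\widehat f_j$ be a multiple of $\phi_0(4^{-j}\xi_1-1,2^{-j}\xi')$. Then $|u(t,-te_1)|\gtrsim J$ for $|t|\leq c$, and
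\[
 \|\Om^{s_0}f_j\|_{\dot H^\gamma}\lesssim2^{js_0}\,4^{j\gamma}\,2^{-j(1+d/2)}=1 .
\]
Otherwise $q=2$, $s_0=0$ and $\gamma=d/2$. In this case spread $\widehat f_j$ evenly over the set where $|\xi|\sim4^j$ and $\big||\xi|-2\xi_1\big|\leq1$, which has volume $\sim4^{jd}$. Then $|u(t,-2te_1)|\gtrsim J$ for $|t|\leq c$, and $\|f_j\|_{\dot H^\gamma}\lesssim1$. In both cases the estimate would give $J\lesssim J^{1/2}$.
\end{proof}

\section{A uniform dispersive estimate for the Hankel transform}

\begin{prop}[Dispersion on one spherical harmonic]\label{bessel}
Let $\nu\geq1$, $\rho,\rho'>0$ and $t\neq0$. For $\phi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{b1}
 \Big|\int_0^\infty e^{it\tau}J_\nu(\rho\tau)J_\nu(\rho'\tau)\phi(\tau)\,d\tau\Big|\lesssim\nu^{-1}\langle t\rangle^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{b2}
 \Big|\int_0^\infty e^{it\tau}J_\nu(\rho\tau)J_\nu(\rho'\tau)\tau^{-1/2}\,d\tau\Big|\lesssim\nu^{-1}|t|^{-1/2}.
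\end{equation}
The constants do not depend on $\nu$, $\rho$, $\rho'$ or $t$.
\end{prop}

The proof starts from the Lipschitz--Hankel formula, which also underlies the explicit wave kernel on cones \cite{CT}.

\begin{proof}
For $z=\epsilon+it$ with $\epsilon>0$, put
\[
 E(z)=\int_0^\infty e^{-z\tau}J_\nu(\rho\tau)J_\nu(\rho'\tau)\,d\tau,\qquad\cosh\zeta=\frac{z^2+\rho^2+\rho'^2}{2\rho\rho'} .
\]
The last quotient avoids $(-\infty,1]$. So we may take $\zeta=\zeta(z)$ holomorphic in the right half plane, real for real $z$, and with $\eta:=\operatorname{Re}\zeta>0$. For $z>0$ we have \cite[\S13.22]{Wa}
\[
 E(z)=\frac{Q_{\nu-1/2}(\cosh\zeta)}{\pi\sqrt{\rho\rho'}},\qquad
 Q_{\nu-1/2}(\cosh\zeta)=\int_\zeta^\infty\frac{e^{-\nu y}\,dy}{\sqrt{2\cosh y-2\cosh\zeta}},
\]
where the second identity is a standard integral for the Legendre function \cite[\S7.4]{Le}. Substituting $y=\zeta+v$ gives
\[
 E(z)=\frac{e^{-(\nu+1/2)\zeta}}{\pi\sqrt{\rho\rho'}}\int_0^\infty\frac{e^{-\nu v}\,dv}{\sqrt{(e^v-1)(1-e^{-2\zeta-v})}} .
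\]
By analytic continuation this holds for $\operatorname{Re}z>0$. If $|w|\leq1$ and $0\leq\theta\leq1$, then $|1-w|\leq2|1-\theta w|$. We use this with $w=e^{-2\zeta}$ and $\theta=e^{-v}$, together with $e^v-1\geq v$, and obtain
\[
 |E(z)|\leq e^{-\nu\eta}\big(\nu\rho\rho'|\sinh\zeta|\big)^{-1/2}.
\]
The function $\zeta$ maps the right half plane into itself. The Schwarz--Pick lemma therefore gives
\[
 h:=\frac{\epsilon|z|}{\rho\rho'|\sinh\zeta|}=\epsilon|\zeta'(z)|\leq\eta .
\]
Consequently
\begin{equation}\label{Ebound}
 |E(z)|\leq\frac{(\nu h)^{1/2}e^{-\nu\eta}}{\nu\,(\epsilon|z|)^{1/2}}\leq\frac1{\nu\,(\epsilon|z|)^{1/2}} .
\end{equation}
The integral in \eqref{b1} is the convolution of $E(1-it)$ with a Schwartz function, namely the inverse Fourier transform of $e^\tau\phi(\tau)$. This proves \eqref{b1}.

For \eqref{b2}, write $\tau^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-\epsilon\tau}\epsilon^{-1/2}d\epsilon$. By symmetry it suffices to bound $\int_0^\infty|E(\epsilon+it)|\epsilon^{-1/2}d\epsilon$ for $t>0$ and $\rho\geq\rho'$. By \eqref{Ebound}, the range $\epsilon>t$ contributes $O(\nu^{-1}t^{-1/2})$, and it remains to show that
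\begin{equation}\label{logint}
 \int_0^t(\nu h)^{1/2}e^{-\nu\eta}\,\frac{d\epsilon}\epsilon\lesssim1 .
\end{equation}
We have
\[
 2\rho\rho'|\sinh\zeta|=\prod_{\pm,\pm}|\epsilon+i(t\pm\rho\pm\rho')|^{1/2}.
\]
Let $\epsilon_1\leq\epsilon_2$ be the two numbers $|t-\rho\pm\rho'|$. The other two numbers $t+\rho\pm\rho'$ are at least $t$. Thus, for $\epsilon<t$,
\[
 h\sim C_*\,\epsilon\,(\epsilon+\epsilon_1)^{-1/2}(\epsilon+\epsilon_2)^{-1/2},
\]
with $C_*$ independent of $\epsilon$. So $h$ is comparable to a multiple of $\epsilon$ for $\epsilon<\epsilon_1$, and to a multiple of $\epsilon^{1/2}$ for $\epsilon_1<\epsilon<\epsilon_2$. Since $\eta\geq h$, these ranges contribute $O(1)$ to \eqref{logint}.

Finally, let $\epsilon_2<\epsilon<t$. Since $\epsilon_2=|t-\rho|+\rho'$, we have $\rho<2t$ and $\rho'\leq\epsilon_2$. Hence
\[
 e^\eta\geq|\sinh\zeta|\gtrsim\frac{t\epsilon}{\rho\rho'}\gtrsim\frac\epsilon{\epsilon_2},
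 \qquad(\nu h)^{1/2}e^{-\nu\eta}\lesssim e^{-\eta/2}\lesssim\Big(\frac{\epsilon_2}\epsilon\Big)^{1/2}.
\]
This range also contributes $O(1)$.
\end{proof}

\section{Dispersive and Strichartz estimates on annuli; proof of Proposition \ref{reduced}}

In this section $q\geq2$ and $2\leq p\leq r\leq\infty$, so that $0\leq b\leq a\leq\frac12$. Localization to annuli, and to time intervals of the same length, has been used for such problems in \cite{CL,GLNY}. The point here is to get the sharp dependence on both the radius and the angular frequency.

\subsection{Estimates on one annulus}
Fix $N$. For $R\geq1$, put
\[
 V_R(t)=\chi_R\,e^{itD}\beta(D)\widetilde S_N,\qquad t_0=R^2/N^2 .
\]
The operator $e^{itD}\beta(D)^2\widetilde S_N^2$ has a kernel $\cK(t,\rho,\rho')$ in the radial variables whose values are operators on the sphere. It is obtained by applying $\widetilde S_N$ on both sides of the integral operator with kernel $K_t(\rho\omega-\rho'\omega')$.

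\begin{prop}[Dispersive estimate on an annulus]\label{disp}
We have
\begin{equation}\label{disp1}
 \|V_R(t)V_R(t')^*\|_{Y'\to Y}\lesssim R^{-2da}N^{2db}\Big(1+\frac{|t-t'|}{t_0}\Big)^{-\sigma}.
\end{equation}
If $|t-t'|\geq8R$, the left side is also $O(|t-t'|^{-M})$.
\end{prop}

\begin{proof}
We may take $t'=0$. The second assertion follows from \eqref{Kt} and \eqref{bern}. By interpolation, it suffices to prove \eqref{disp1} for $(a,b)=(0,0)$, $(\frac12,0)$ and $(\frac12,\frac12)$. The first case is the $L^2$ bound.

Integrating along rays gives the trace inequality $\rho^d\|g(\rho\,\cdot)\|_{L^2_\omega}^2\leq2\|g\|_{L^2}\|\nabla g\|_{L^2}$. So restricting $e^{itD}\beta(D)f$ to the sphere of radius $\rho$ defines an operator $L^2\to L^2_\omega$ of norm $O(\rho^{-d/2})$. Composing with the adjoint and using \eqref{bern}, we get
\begin{equation}\label{trivial}
 \|\cK\|_{L^2_\omega\to L^2_\omega}\lesssim(\rho\rho')^{-d/2},\qquad\|\cK\|_{L^1_\omega\to L^\infty_\omega}\lesssim N^d(\rho\rho')^{-d/2}.
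\end{equation}
Also $\|\cK\|_{L^1_\omega\to L^\infty_\omega}\lesssim|t|^{-d/2}$ by \eqref{Kt} and \eqref{bern}. For $\rho,\rho'\sim R$ these two $L^1\to L^\infty$ bounds give the case $(\frac12,\frac12)$.

If $N\geq32$, only orders $\nu\sim N$ with $\nu\geq1$ occur. Then \eqref{modekernel} and \eqref{b1} give
\begin{equation}\label{gain}
 \|\cK(t,\rho,\rho')\|_{L^2_\omega\to L^2_\omega}\lesssim(\rho\rho')^{-d/2}\Big(\frac{N^2|t|}{\rho\rho'}\Big)^{-1/2}.
\end{equation}
Together with \eqref{trivial}, this is the case $(\frac12,0)$. If $N\leq16$, that case follows from \eqref{trivial} for $|t|\leq8R$, and from the second assertion for $|t|\geq8R$.
\end{proof}

Now set
\[
 \kappa=\min\Big\{\frac1q,\frac\sigma2\Big\},\qquad B_0(R)=N^{db}R^{1/q-da}\Big(1+\frac{N^2}R\Big)^{-\kappa}.
\]

\begin{prop}[Strichartz estimate on an annulus]\label{block}
If $p<\infty$ and $R\geq1$, then
\[
 \|V_R(t)f\|_X\lesssim\big(B_0(R)+R^{-M}\big)\|f\|_{L^2}.
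\]
For $R\geq N$ the term $R^{-M}$ can be omitted.
\end{prop}

\begin{proof}
The last statement follows from $B_0(R)\gtrsim R^{-d/2}N^{-1}$. We use the $TT^*$ method. The region $|t-t'|\geq8R$ accounts for the term $R^{-M}$. The rest is controlled by the $L^{q'}\to L^q$ norm of convolution with
\[
 R^{-2da}N^{2db}(1+|t|/t_0)^{-\sigma}1_{|t|\leq8R}.
\]
If $R\geq N^2$, or $\sigma\neq2/q$, or $q=\infty$, Young's inequality bounds this norm by $CB_0(R)^2$. If $R<N^2$ and $0<\sigma=2/q<1$, the Hardy--Littlewood--Sobolev inequality does the same.

There remains the case $q=2$, $\sigma=1$, $R<N^2$, in which $B_0(R)^2\sim t_0R^{-2da}N^{2db}$. If $b=a$, then $da=1$, $r<\infty$ and $B_0(R)\sim1$, so Theorem \ref{classical}(1) applies. Otherwise $0<b<a$ and $d\geq2$. We then adapt the bilinear argument of Keel and Tao \cite{KT}, keeping $r$ fixed and varying only the angular exponent.

For $0\leq c\leq a$, let $X_c'=L^2_tL^{r'}_\rho L^{p_c'}_\omega$, where $1/p_c'=\frac12+c$. Put $\sigma(c)=a+(d-1)c$, so that $\sigma(c)-1=(d-1)(c-b)$. Take a smooth partition of unity $\sum_{j\geq0}\varphi_j=1$ on $\R$, with $\varphi_0$ supported in $[-2,2]$ and, for $j\geq1$, $\varphi_j=\varphi(2^{-j}\cdot)$ supported in $2^{j-1}\leq|t|\leq2^{j+1}$. Define
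\[
 \cB_j(F,G)=\iint\varphi_j\Big(\frac{t-t'}{t_0}\Big)\big\langle V_R(t)^*F(t),V_R(t')^*G(t')\big\rangle\,dt\,dt' .
\]
We claim that for $(c_1,c_2)$ near $(b,b)$,
\begin{equation}\label{offdiag}
 |\cB_j(F,G)|\lesssim B_0(R)^2\big(N^d2^{-j(d-1)/2}\big)^{c_1+c_2-2b}\|F\|_{X_{c_1}'}\|G\|_{X_{c_2}'} .
\end{equation}
For $c_1=c_2\in[0,a]$ this follows from \eqref{disp1} and Young's inequality. Next let $0\leq c<b$, so that $\sigma(c)<1$. If $I$ is an interval of length $2^jt_0$, then \eqref{disp1} gives
\[
 \Big\|\int_IV_R(t)^*F(t)\,dt\Big\|_{L^2}^2\lesssim t_0R^{-2da}N^{2dc}\,2^{j(1-\sigma(c))}\|1_IF\|_{X_c'}^2 .
\]
Split $F$ and $G$ into pieces supported on such intervals. Each piece of $F$ interacts with $O(1)$ pieces of $G$. The Fourier inversion formula for $\varphi_j$ separates the variables $t$ and $t'$, at the cost of the bounded factor $\|\widehat\varphi_j\|_{L^1}$. The Cauchy--Schwarz inequality then gives \eqref{offdiag} for all $c_1,c_2\in[0,b)$. The convex hull of $[0,b)^2$ and $(a,a)$ contains a neighborhood of $(b,b)$, so the claim follows by interpolation.

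For each $(t,\rho)$, let $F^*$ be the decreasing rearrangement of $F(t,\rho\,\cdot)$ on the sphere. For $k\in\mathbb Z$, let $F_k$ be the part of $F$ where $F^*(2^{k+1})<|F|\leq F^*(2^k)$, and put $\alpha_k=2^{k/p'}F^*(2^k)$. Then
\[
 \|F_k\|_{L^{p_c'}_\omega}\lesssim2^{k(c-b)}\alpha_k,\qquad\|\alpha\|_{\ell^2}\leq\|\alpha\|_{\ell^{p'}}\lesssim\|F\|_{L^{p'}_\omega}.
\]
Set $A_k=\|\alpha_k\|_{L^2_tL^{r'}_\rho}$. Since $r'\leq2$, Minkowski's inequality gives $\|A\|_{\ell^2}\lesssim\|F\|_{X'}$. Define $G_m$ and $\widetilde A_m$ in the same way. Apply \eqref{offdiag} with $c_1,c_2\in\{b-\delta,b+\delta\}$, where $\delta>0$ is small, and choose the best signs. With $k_j=j(d-1)/2-d\log_2N$, we get
\[
 |\cB_j(F_k,G_m)|\lesssim B_0(R)^2\,2^{-\delta|k-k_j|-\delta|m-k_j|}A_k\widetilde A_m .
\]
The $k_j$ are $\frac12$-separated. So the sum over $j,k,m$ is $O(B_0(R)^2\|F\|_{X'}\|G\|_{X'})$, as required.
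\end{proof}

Inside the ball of radius $N$ there is a further gain. Define
\[
 B(R)=\begin{cases}B_0(R),&R\geq N,\\(R/N)^MB_0(R),&1\leq R<N,\\N^{-M}R^{\delta_r},&R<1,\end{cases}
\]
where $\delta_r=n/r$ if $r<\infty$, and $\delta_\infty=1$.

\begin{lem}\label{allR}
Let $p<\infty$, and let $f$ lie in the range of $P_1S_N$. If $r=\infty$, assume that $f$ has no component in $\cY_0$. Then $\|\chi_Ru\|_X\lesssim B(R)\|f\|_{L^2}$ for every $R$.
\end{lem}

\begin{proof}
The case $R\geq N$ is Proposition \ref{block}. For every integer $k\geq1$, \eqref{bern} gives
\[
 \|\chi_Ru\|_X\lesssim N^{-2k}\|\chi_R\Om^{2k}u\|_X,
\]
and $\Om^{2k}$ is a differential operator whose coefficients are polynomials of degree at most $2k$.

Let $1\leq R<N$. We may assume that $N$ is large in terms of $k$. A derivative $\partial_j$ changes the degree of a spherical harmonic by $\pm1$. Hence $\beta(D)\widetilde S_N\partial^\alpha f=\partial^\alpha f$ for $|\alpha|\leq2k$. Applying Proposition \ref{block} to these functions, we get
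\[
 \|\chi_Ru\|_X\lesssim(R/N)^{2k}\big(B_0(R)+R^{-2k}\big)\|f\|_{L^2}\lesssim(R/N)^kB_0(R)\|f\|_{L^2}
\]
for $k\geq d/2+1$.

Let $R<1$. By \eqref{Kt} and $TT^*$, the norm of each $\partial^\alpha u$ in $L^q_tL^\infty(|x|\leq2)$ is $O(\|f\|_{L^2})$. This gives the bound $N^{-2k}R^{n/r}$. If $f$ has no component in $\cY_0$, then $\Om^{2k}u(t,0)=0$, and the mean value theorem gives one more factor of $R$.
\end{proof}

\subsection{Summation of the annuli}

\begin{proof}[Proof of Proposition \ref{reduced}]
Since $1/q<da$, the bound $B(R)$ decays geometrically as $R$ leaves the interval $[N,N^2]$ in either direction. On that interval it is comparable to a multiple of $R^{1/q+\kappa-da}$. At its ends,
\[
 B(N)\sim N^{d(b-a)+1/q-\kappa},\qquad B(N^2)\sim N^{d(b-a)+2/q-da}.
\]
The larger of these two values is $\sim N^{s_0}$.

\medskip\noindent\textbf{Case 1: $1/q+\kappa\neq da$.}
In this case $\sum_RB(R)\lesssim N^{s_0}$. Rescaling Lemma \ref{allR} and using \eqref{disjoint}, we find
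\begin{equation}\label{schur}
 \|S_Nu\|_X^2\lesssim\sum_R\Big(\sum_\lambda B(\lambda R)\,\lambda^\gamma\|P_\lambda S_Nf\|_{L^2}\Big)^2\lesssim N^{2s_0}\|S_Nf\|_{\dot H^\gamma}^2 .
\end{equation}
The last step is Young's inequality for sequences.

\medskip\noindent\textbf{Case 2: $1/q+\kappa=da$ and $n=2$.}
Here $\sigma=a$, $2/q=a$ and $s_0=b-a$. By Sobolev embedding we may take $p=2$. By interpolation with the $L^2$ bound, it is then enough to prove
\[
 \|u\|_{L^4_tL^\infty_\rho L^2_\omega}\lesssim\|\Om^{-1/2}f\|_{\dot H^{3/4}} .
\]
By Minkowski's inequality we may work with one harmonic at a time. The degree $l=0$ is covered by Theorem \ref{classical}(3). For $l\geq1$, by \eqref{hankel}, we need the operator
\[
 g\mapsto\int_0^\infty e^{it\tau}J_l(\rho\tau)\tau^{-1/4}g(\tau)\,d\tau
\]
to map $L^2(d\tau)$ to $L^4_tL^\infty_\rho$ with norm $O(l^{-1/2})$. Its $TT^*$ kernel is the integral in \eqref{b2}, so this follows from the Hardy--Littlewood--Sobolev inequality.

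\medskip\noindent\textbf{Case 3: $1/q+\kappa=da$ and $n\geq3$.}
Note that $\sigma\leq da$, with equality only if $b=a$. If $\sigma\geq2/q$, then $2/q=da=\sigma$. So $p=r<\infty$ and $s_0=0$, and Theorem \ref{classical}(1) applies.

Assume therefore that $\sigma<2/q$. Then $\sigma<da<2/q\leq1$, so $b<a<\frac12$. All the annuli with $N\leq R\leq N^2$ now have $B_0(R)\sim N^{s_0}$. We show that they are almost orthogonal. Regarding $V_R$ as an operator $L^2\to X$, we claim that for some $\delta>0$,
\begin{equation}\label{ortho}
 \|V_RV_{R'}^*\|_{X'\to X}\lesssim(R/R')^\delta B_0(R)B_0(R'),\qquad N\leq R\leq R'\leq N^2 .
\end{equation}
By Proposition \ref{block}, this holds with $\delta=0$ for all exponents with $p<\infty$. So we may assume $N\geq32$ and $R'\geq16R$.

We first prove \eqref{ortho} for $(q,r,p)=(2,\infty,2)$, where $\kappa=\frac14$. For $R\leq\rho<2R$ and $R'\leq\rho'<2R'$, we have
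\begin{gather*}
 \|\cK(t,\rho,\rho')\|_{L^2_\omega\to L^2_\omega}\lesssim A\,w(t,\rho'),\\
 A=(RR')^{-d/2}\,\frac{R^{1/2}}N,\qquad w(t,\rho')=\Big\langle\frac{|t|-\rho'}R\Big\rangle^{-2}.
\end{gather*}
Indeed, if $\big||t|-\rho'\big|\leq4R$, then $|t|\sim R'$ and this is \eqref{gain}. Otherwise \eqref{Kt} gives the bound $(R')^{-d/2}\big||t|-\rho'\big|^{-M}$, which suffices because $R\geq N$.

Next, $\int w\,dt\lesssim R$ and $w\lesssim\langle t/R'\rangle^{-2}$. Using the Cauchy--Schwarz inequality in $t$ and then in $t'$, we obtain
\begin{align*}
 |\langle V_RV_{R'}^*G,F\rangle|&\lesssim AR^{1/2}\int\|G(t')\|_{Y'}\Big(\int\Big\langle\frac{t-t'}{R'}\Big\rangle^{-2}\|F(t)\|_{Y'}^2\,dt\Big)^{1/2}dt'\\
 &\lesssim A(RR')^{1/2}\|F\|_{X'}\|G\|_{X'} .
\end{align*}
Since $A(RR')^{1/2}\sim(R/R')^{1/4}B_0(R)B_0(R')$, this is \eqref{ortho} with $\delta=\frac14$.

For the exponents at hand, write
\[
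 (1/q,a,b)=\theta\,(\tfrac12,\tfrac12,0)+(1-\theta)(1/q_1,a_1,b_1).
\]
If $\theta>0$ is small, then $q_1\geq2$, $0\leq b_1<a_1<\frac12$ and $a_1+(d-1)b_1<2/q_1$. In the region $\sigma<2/q$, the function $\log B_0(R)$ is affine in $(1/q,a,b)$. Interpolation therefore gives \eqref{ortho} with $\delta=\theta/4$.

By \eqref{ortho} and \eqref{disjoint},
\[
 \Big\|\sum_{N\leq R\leq N^2}V_R^*G\Big\|_{L^2}^2\lesssim N^{2s_0}\sum_R\|\chi_RG\|_{X'}^2\leq N^{2s_0}\|G\|_{X'}^2 .
\]
We dualize, add the other annuli using Lemma \ref{allR}, and rescale. The result is
\[
 \|P_\lambda S_Nu\|_X\lesssim N^{s_0}\lambda^\gamma\|P_\lambda S_Nf\|_{L^2}.
\]
It remains to sum in $\lambda$. On the wave $u$, the operator $P_\lambda$ acts as a Littlewood--Paley projection in time. In the present case $2\leq q,r,p<\infty$, so $Y$ is a UMD space and $X$ has type $2$. Bourgain's theorem \cite{Bo} says that the Littlewood--Paley decomposition is unconditional in $L^q(\R;Y)$ for such $Y$. Hence $\|S_Nu\|_X^2\lesssim\sum_\lambda\|P_\lambda S_Nu\|_X^2$, and the proof is complete.
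\end{proof}

\section{The critical line; two scale estimates}

On the critical line the annuli with $R\geq N^2$ all have the same bound. We treat them with radial wave packets, in the spirit of \cite{St}. We need these packets only where the argument of the Bessel function exceeds the square of its order.

\begin{proof}[Proof of Theorem \ref{thmC}]
Necessity is \eqref{knapp} with $L=N$; that example also applies to the weak norm. For sufficiency, Sobolev embedding reduces us to $p=2$ and $s=0$. Note that $\gamma=a>0$ and $\kappa=a/2$. For a large dyadic constant $C_0$, write
\[
 u=u^{\rm in}+u^{\rm out},\qquad u^{\rm in}=\sum_{\lambda,N}1_{\lambda|x|<C_0N^2}\,P_\lambda S_Nu .
\]
Since $\kappa>0$, we have $\sum_{R<C_0N^2}B(R)\lesssim1$. The argument of \eqref{schur}, followed by orthogonality on the sphere, gives the strong bound $\|u^{\rm in}\|_X\lesssim\|f\|_{\dot H^a}$.

For $u^{\rm out}$ we use Hankel's formula \cite[\S6.12]{Wa}. It says that $J_\nu(x)=x^{-1/2}\sum_\pm e^{\pm ix}m_\pm(x)$, where
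\[
 m_\pm(x)=\frac{c_\pm}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-y}y^{\nu-1/2}\Big(1\pm\frac{iy}{2x}\Big)^{\nu-1/2}dy,\qquad|c_\pm|=(2\pi)^{-1/2}.
\]
For complex $x$ with $|\arg x|\leq\pi/6$ we have $\frac12\leq|1\pm iy/2x|\leq e^{y/2|x|}$. If also $|x|\geq1+\nu^2$, it follows that
\[
 |m_\pm(x)|\lesssim(1-\nu/2|x|)^{-\nu-1/2}\lesssim1 .
\]
Cauchy's estimates give $|m_\pm^{(j)}(x)|\lesssim x^{-j}$ for real $x\geq2(1+\nu^2)$, uniformly in $\nu$. For $C_0$ large, only this range occurs in $u^{\rm out}$. In particular, the inverse Fourier transform of $m_\pm(\rho\tau)\beta(\tau/\lambda)$ is $O(\lambda\langle\lambda t\rangle^{-3})$ there.

In the notation of \eqref{hankel}, define the $\ell^2$-valued functions
\[
 g_\lambda(t)=\Big(\int_0^\infty e^{it\tau}\psi(\tau/\lambda)h_{l,k}(\tau)\tau^{d/2}\,d\tau\Big)_{l,k}.
\]
For a dyadic interval $I$ with center $t_I$ and length $1/\lambda$, put $c_I=\lambda^a\|g_\lambda\|_{L^2(I;\ell^2)}$. Plancherel's theorem gives $\sum_Ic_I^2\lesssim\|f\|_{\dot H^a}^2$. By \eqref{hankel} and Minkowski's inequality,
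\begin{align*}
 \rho^{d/2}\|u^{\rm out}(t,\rho\,\cdot)\|_{L^2_\omega}&\lesssim\sum_\pm\sum_{\lambda\rho\geq1}\int\lambda\langle\lambda(t\pm\rho-t')\rangle^{-3}\|g_\lambda(t')\|_{\ell^2}\,dt'\\
 &\lesssim\sum_\pm\sum_{|I|\leq\rho}c_I|I|^{-1/r}\Big\langle\frac{t\pm\rho-t_I}{|I|}\Big\rangle^{-3}.
\end{align*}
If $|I|\leq\rho$, then $|t-t_I|\leq\rho\,\langle(t\pm\rho-t_I)/|I|\rangle$. Also $d/r-d/2=-1/q$. Thus, with $\Phi_I(y)=|I|^{-1/r}\langle(y-t_I)/|I|\rangle^{-2}$,
\[
 \rho^{d/r}\|u^{\rm out}(t,\rho\,\cdot)\|_{L^2_\omega}\lesssim\sum_\pm\sum_Ic_I|t-t_I|^{-1/q}\,\Phi_I(t\pm\rho).
\]

For $2\leq\theta<r$ we have $\|\sum_Ie_I\Phi_I\|_{L^r(\R)}\lesssim\|e\|_{\ell^\theta}$. To see this, let $e^\lambda$ be the part of the sequence with $|I|=1/\lambda$. The corresponding sum has $L^\theta$ norm $O(\lambda^{1/r-1/\theta}\|e^\lambda\|_{\ell^\theta})$ and $L^\infty$ norm $O(\lambda^{1/r}\|e^\lambda\|_{\ell^\theta})$. The $J$-method of real interpolation \cite{BL} then places the full sum in $L^{r,\theta}\subset L^r$. We conclude that
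\[
 \|u^{\rm out}(t)\|_Y\lesssim H(t):=\Big(\sum_Ic_I^\theta\,|t-t_I|^{-\theta/q}\Big)^{1/\theta}.
\]
If $q>2$, take $\theta=2$. The space $L^{q/2,\infty}$ is normable, so $\|H^2\|_{L^{q/2,\infty}}\lesssim\sum c_I^2$.

If $q=2$, take $2<\theta<r$ and argue as for the Marcinkiewicz integral. Given $\alpha>0$, remove the intervals $|t-t_I|\leq c_I^2/\alpha^2$, whose total length is at most $2\alpha^{-2}\sum c_I^2$. The integral of $H^\theta$ over the remaining set is $O(\alpha^{\theta-2}\sum c_I^2)$. Chebyshev's inequality gives $|\{H>\alpha\}|\lesssim\alpha^{-2}\sum c_I^2$.
\end{proof}

We end with the two scale estimate used in \cite{St} to generate bilinear estimates. Theorem 6.2 there has the constant $\mu^{-1/2-2\eta}N^{1/2+\eta}$. Running Rodnianski's argument from the appendix of \cite{St} on each annulus separately removes both losses.

\begin{prop}[Two scale estimate without loss]
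Let $n\geq3$, $r>\frac{2(n-1)}{n-2}$ and $0<\mu\leq1$. Let $\{Q_\alpha\}$ be a partition of $\R^n$ into cubes of side $1/\mu$. If $f$ lies in the range of $P_1S_N$, then
\[
 \Big\|\,\big\|\|u(t)\|_{L^2(Q_\alpha)}\big\|_{\ell^r_\alpha}\Big\|_{L^2_t}\lesssim(N/\mu)^{1/2}\|f\|_{L^2}.
\]
\end{prop}

\begin{proof}
Lemma \ref{allR}, with all three exponents equal to $2$, gives $\|\chi_Ru\|_{L^2_{t,x}}\lesssim R^{1/2}\|f\|_{L^2}$. Since $\ell^2\subset\ell^r$, this handles the annuli with $R\leq N/\mu$. For larger $R$, a cube meets each sphere of radius $\sim R$ in a set of angular measure $O((\mu R)^{-d})$. By \eqref{bern},
\[
 \sup_\alpha\|\chi_Ru(t)\|_{L^2(Q_\alpha)}\lesssim\Big(\frac N{\mu R}\Big)^{d/2}\|\chi_Ru(t)\|_{L^2}.
\]
H\"older's inequality between $\ell^2$ and $\ell^\infty$ bounds the contribution of this annulus by $C(N/\mu R)^{da}R^{1/2}\|f\|_{L^2}$. Since $da>\frac12$, the sum over $R>N/\mu$ is $O((N/\mu)^{1/2}\|f\|_{L^2})$.
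\end{proof}

\end{document}
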